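\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\declaretheorem[name=Theorem]{theorem}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\FM}{\mathsf S}
\newcommand{\D}{\mathsf D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ktot}{k_{\mathrm{tot}}}
\renewcommand{\leq}{\leqslant}
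\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Topological degeneracy of Jain and hierarchy states\\ on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Wen--Niu degeneracy conjecture for Jain's composite fermion states. On any compact Riemann surface of genus $g\geq1$, and for any large enough admissible number of particles, the Jain wave-functions at filling $n/(bn+1)$, projected to the lowest Landau level, span a space of dimension exactly $(bn+1)^g$. More generally, we determine the rank and the Chern character of the whole lowest composite fermion band as a vector bundle over the Jacobian. We then treat the full hierarchy, in which flux attachment is combined with particle-hole conjugation. For each fraction $p/q\in(0,1)$ with odd denominator we obtain a stable, projectively flat bundle of one-component fermionic states with Chern character $q^ge^{-\frac pq\theta}$. Its rank, slope and particle number give the predicted degeneracy, Hall conductance and shift.
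\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Jain wave-functions and topological degeneracy}

Most plateaus of the fractional quantum Hall effect occur at fillings which are not of the Laughlin form $1/q$. The main sequences are described by the ansatz of Jain \cite{Jain89}, which on the plane reads
\begin{equation}\label{eq:plane}
\Psi(z_1,\dots,z_N)=\Pi\Big(\Phi_n(z_1,\dots,z_N)\prod_{1\leq\mu<\mu'\leq N}(z_\mu-z_{\mu'})^b\Big).
\end{equation}
Here $b\geq2$ is even, $\Phi_n$ is the Slater determinant of $n$ filled Landau levels, and $\Pi$ is the orthogonal projection to the lowest Landau level. The filling fraction is $\nu=n/(bn+1)$. The case $n=1$ is the Laughlin state.

Wen and Niu \cite{WN} predicted that the degeneracy of a quantum Hall state on a closed surface depends only on the genus $g$. For the Laughlin, Jain and hierarchy states at filling $p/q$ the predicted value is $q^g$. In the Laughlin case, Klevtsov \cite{Kl} constructed $q^g$ independent states, and Klevtsov and Zvonkine \cite{KZ22,KZ25} proved the conjecture by a Grothendieck--Riemann--Roch computation on the symmetric power of the curve. Multilayer states were treated in \cite{BK} for $g=1$ and in \cite{AD} for all $g$, and their quasiholes in \cite{DK}. Multilayer states can have Jain's filling fractions, but they involve several species of particles.

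In all of these works the states are the sections of a line bundle, specified by vanishing orders along diagonals. For $n\geq2$ the state \eqref{eq:plane} is instead the projection of a non-holomorphic function. This projection is known to create unexpected linear relations between composite fermion states \cite{BWJ,MLV}, so the difficulty is to show that enough states survive it. On the torus, the projected Jain states were constructed in \cite{He,PWJ}, and hierarchy states were proposed in \cite{HSBHK}. There the degenerate states are related by magnetic translations, which have no analogue for $g\geq2$. We know of no earlier count of projected Jain states with $n\geq2$ in any genus $g\geq2$.

Let $C$ be a compact Riemann surface of genus $g\geq1$ with canonical bundle $\omega$. We give $C$, and all line bundles on it, metrics of constant curvature. If $L$ has large degree $l$, its $k$-th Landau level is isomorphic to $H^0(C,L\otimes\omega^{-k})$ and has dimension $l-(2k+1)(g-1)$, see Section \ref{sec:setting}. We fill the levels $0,\dots,n-1$ and put $m$ more particles in level $n$. Set
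\begin{equation}\label{eq:numbers}
\begin{gathered}
N_k=l-(2k+1)(g-1)\quad(0\leq k<n),\qquad N_n=m,\qquad h=l-(2n+1)(g-1),\\
N=N_0+\dots+N_n,\qquad d=l+b(N+g-1).
\end{gathered}
\end{equation}
For $\chi\in\ext^mH^0(L\otimes\omega^{-n})$, let $\Phi_{n,\chi}$ be the $N$-particle state in which the first $n$ levels are filled and level $n$ is in the state $\chi$.

\begin{definition}\label{def:band}
Let $A$ be a line bundle of degree $d$, representing the magnetic field. The \emph{lowest composite fermion band} $\cB_A\subset\ext^NH^0(C,A)$ is the span of the wave-functions
\begin{equation}\label{eq:cf}
\Pi(\Phi_{n,\chi}\cdot\Phi).
\end{equation}
Here $A\simeq L\otimes M$ is any factorization with $\deg L=l$, the state $\chi$ is arbitrary, and $\Phi$ is any symmetric holomorphic section of $M^{\boxtimes N}$ vanishing to order $b$ on the diagonals. For $m=0$ we call $\cB_A$ the space of \emph{Jain states}.
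\end{definition}

Varying the factorization amounts to varying the boundary conditions of the two factors, as is done on the torus \cite{He,HHSV}. The band with $m>0$ describes quasielectrons or quasiholes of a Jain state \cite{DJ}.

\subsection{Hierarchy wave-functions}\label{sec:introhier}

The hierarchy of Haldane and Halperin \cite{Hald,Halp} assigns a state to each fraction with odd denominator. We use its composite fermion version \cite{Jain90}, in which $\chi$ in \eqref{eq:cf} is itself a quantum Hall state, together with particle-hole conjugation \cite{Gi}. The latter is the antilinear Hodge operator $*$ on $\ext^\bullet H^0(C,A)$.

For $\nu=p/q\in[0,1)$ in lowest terms, with $q$ odd, we define recursively two subspaces $F_\nu\subset G_\nu$ of $\ext^NH^0(C,A)$ and a rational number $\sigma_\nu$.
\begin{itemize}
\item For $\nu=0$ we take $N=0$, $F_0=0$, $G_0=\mathbb C$ and $\sigma_0=0$.
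\item For $\nu>1/2$ we take $F_\nu=*(G_{1-\nu}^\perp)$, $G_\nu=*(F_{1-\nu}^\perp)$ and $\sigma_\nu=1-\sigma_{1-\nu}$.
\item For $0<\nu<1/2$, let $b$ be the largest even integer below $1/\nu$, and write
$$\frac1\nu=b+\frac1{n+\nu'},\qquad n\in\mathbb Z_{\geq0},\quad 0\leq\nu'<1.$$
Then $F_\nu$ (resp. $G_\nu$) is the span of the states \eqref{eq:cf} with $\chi$ in $F_{\nu'}$ (resp. $G_{\nu'}$), and
$$\sigma_\nu=\nu\Big(b+\frac{n^2+2n\nu'+\sigma_{\nu'}}{n+\nu'}\Big).$$
\end{itemize}
The recursion ends, because $\nu'$ has the smaller odd denominator $q-bp$. The space of \emph{hierarchy states} is
$$W_\nu=G_\nu\cap F_\nu^\perp.$$

If no conjugation occurs in the recursion, as for $2/5$, $3/7$ or $4/11$, then $F_\nu=0$ and $W_\nu$ is just the span of Jain's wave-functions. For $\nu>1/2$ we always have $W_\nu=*W_{1-\nu}$. If flux is attached after a conjugation, as for $2/7$ or $5/13$, then $W_\nu$ is spanned by the states \eqref{eq:cf} with $\chi\in W_{\nu'}$, orthogonalized against those with $\chi\in F_{\nu'}$. This orthogonalization is our convention. It identifies $W_\nu$ with the quotient $G_\nu/F_\nu$, which will turn out to be holomorphic in $A$.

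\subsection{Main results}

The spaces $\ext^NH^0(C,A)$ form a holomorphic vector bundle $\cF$ over $\pic^d(C)$, the space of Aharonov--Bohm fluxes. We write $\theta$ for the class of the theta divisor, and $q_n=bn+1$.

\begin{restatable}[Degeneracy of the Jain states]{theorem}{thmjain}\label{thm:jain}
Let $n\geq1$ and $\nu=n/(bn+1)$. Suppose that $N>n(n+1)(g-1)+2ng$ is a multiple of $n$, and that
$$d=\frac N\nu+(n+b)(g-1).$$
Then for every $A\in\pic^d(C)$ the space of Jain states has dimension $(bn+1)^g$. These spaces form a holomorphic subbundle of $\cF$, which is stable and projectively flat, with Chern character $(bn+1)^ge^{-\nu\theta}$.
\end{restatable}

This is deduced from the following result, where $[t^m]$ denotes the coefficient of $t^m$.

\begin{restatable}[Chern character of the lowest band]{theorem}{thmband}\label{thm:band}
Suppose that $h>2g$ and $0\leq m<h$, and that $m\geq2g$ if $n=0$. Then the spaces $\cB_A$ form a holomorphic subbundle $\cB\subset\cF$. It is isomorphic to the bundle of multilayer states with matrix $K=(\delta_{jk}+b)_{0\leq j,k\leq n}$, in which layer $k$ has $N_k$ particles and magnetic line bundle $A\otimes\omega^{-k}$. Moreover
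$$\ch(\cB)=[t^m]\;(1+t)^{h-g}\,(q_n+q_{n+1}t)^g\exp\Big(-\frac{n+(n+1)t}{q_n+q_{n+1}t}\,\theta\Big),$$
and in particular
$$\rk(\cB)=\sum_{j=0}^g\binom gj\binom{h-g}{m-j}\,q_n^{\,g-j}\,q_{n+1}^{\,j}.$$
\end{restatable}

Our last main result covers all odd denominators.

\begin{restatable}[Degeneracy of the hierarchy states]{theorem}{thmhier}\label{thm:hier}
Let $\nu=p/q\in(0,1)$ be in lowest terms, with $q$ odd. Let $N$ and $d$ be integers such that
$$N=\nu d-\sigma_\nu(g-1),$$
with $N$ larger than a constant depending only on $\nu$ and $g$. Then $\dim W_\nu=q^g$ for every $A\in\pic^d(C)$. The spaces $F_\nu\subset G_\nu$ form holomorphic subbundles of $\cF$. The bundle $W_\nu\simeq G_\nu/F_\nu$ is stable and projectively flat, and
$$\ch(W_\nu)=q^g\,e^{-\frac pq\theta}.$$
\end{restatable}

Let us comment on these statements. The Hall conductance is read from the ratio $c_1/\rk=-\nu\theta$ \cite{ASZ,KZ22}, so it equals $\nu$ in every genus. The relation between $N$ and $d$ is the Wen--Zee formula \cite{WZ}, with shift $\sigma_\nu/\nu$. For $\nu=2/5$, $2/3$, $2/7$, $4/11$, $5/13$ the shift is $4$, $0$, $2$, $4$, $17/5$. By induction $q\sigma_\nu$ is an integer, so the admissible $N$ form one residue class modulo $p$. The isomorphism in Theorem \ref{thm:band} is an exact form, at finite $N$, of the description of Jain's states by a $K$-matrix \cite{Re,BW}.

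Projective flatness means here that the bundle has a hermitian metric with scalar curvature form. Thus all these states pass the geometric test of \cite{KZ22}. We do not claim that the $L^2$ metric has this property; for Laughlin states it has it asymptotically \cite{Eum}. As in \cite{KZ25}, our results concern trial states, and we make no statement about the spectrum of a Hamiltonian. The sphere is not treated.

In Section \ref{sec:cf} we write $\Pi$ as a holomorphic differential operator, and show by a Fourier--Mukai argument that it comes from one map of vector bundles on the Jacobian. In Section \ref{sec:indep} we prove that this map is injective on every fiber, by grouping the particles into clusters, and we deduce Theorems \ref{thm:jain} and \ref{thm:band}. Section \ref{sec:qh} gives an application to quasiholes, and Section \ref{sec:hier} proves Theorem \ref{thm:hier}.

\section{Composite fermion wave-functions on a Riemann surface}\label{sec:cf}

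\subsection{Geometric setting}\label{sec:setting}

For a line bundle $E$ on $C$, let $\nabla:C^\infty(E)\to C^\infty(E\otimes\omega)$ be the $(1,0)$ part of the Chern connection. If the metric of $C$ is $\rho|dz|^2$, the adjoint is $\nabla^*=-\rho^{-1}\partial_{\bar z}$. Both operators obey the Leibniz rule for tensor products. After normalizing the area of $C$, we have $\nabla^*\nabla-\nabla\nabla^*=\deg E$ on sections of $E$. If $s$ is a local holomorphic section of a line bundle of degree $e>0$, induction on $j\geq1$ gives
\begin{equation}\label{eq:ladder}
\nabla^*\nabla^js=\lambda_j(e)\,\nabla^{j-1}s,\qquad\lambda_j(e)=je+j(j-1)(g-1)>0.
\end{equation}
As long as $\deg(L\otimes\omega^{-k})>2g-2$, the $k$-th Landau level of $L$ is $\nabla^kH^0(L\otimes\omega^{-k})$, see \cite{IL}.

The following formula is the Rankin--Cohen bracket from the theory of modular forms \cite{Co,Sh}. For the torus, see also \cite{PWJ}.

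\begin{proposition}\label{prop:bracket}
Suppose that $e=\deg(L\otimes\omega^{-k})$ and $e'=\deg M$ are positive. For each $s\in H^0(L\otimes\omega^{-k})$ there is a holomorphic differential operator $\D_s:M\to L\otimes M$ of order at most $k$ such that
$$\Pi(\nabla^ks\cdot f)=\D_sf\qquad\text{for all }f\in H^0(M).$$
Its symbol of order $k$ is $s$ times a non-zero constant which depends only on $k,e,e',g$.
\end{proposition}

\begin{proof}
Choose non-zero real numbers $c_0,\dots,c_k$ with $c_j\lambda_{k-j}(e)+c_{j+1}\lambda_{j+1}(e')=0$ for $0\leq j<k$. Their signs alternate, so we can normalize them by $\sum_j(-1)^jc_j=1$. Put
$$\D_sf=\sum_{j=0}^kc_j\,\nabla^{k-j}s\cdot\nabla^jf.$$
By \eqref{eq:ladder}, $\nabla^*\D_sf=0$ for each local holomorphic section $f$. Taking $f=1,z,\dots,z^k$ in a local frame shows that the coefficients of $\D_s$ are holomorphic. The leading one is $c_ks$.

Modulo the image of $\nabla$ we have $\nabla^{k-j}s\cdot\nabla^jf\equiv(-1)^j\nabla^ks\cdot f$, hence $\D_sf\equiv\nabla^ks\cdot f$. This image is orthogonal to $\ker\nabla^*=H^0(L\otimes M)$, which proves the formula.
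\end{proof}

\subsection{The Fourier--Mukai transform}

This transform was applied to Laughlin states in \cite{MM}, and to multilayer states on the torus in \cite{BK}.

Fix $z_0\in C$, let $J=\pic^0(C)$, and write $a(X)=[X-(\deg X)z_0]\in J$ for a divisor $X$. Let $\cP$ be the normalized Poincar\'e bundle on $J\times J$. It is symmetric and multiplicative in each variable. We write $P_y=\cP|_{J\times\{y\}}$, with the sign chosen so that the pullback of $P_y$ by $a:C\to J$ is $y$. For a line bundle $L$ on $C$, the bundles $L_y=L\otimes a^*P_y$ then run over $\pic^{\deg L}(C)$. The letter $\Theta$ denotes a line bundle of class $\theta$ on $J$.

We call a vector bundle $E$ on $J$ \emph{positive} if $H^i(J,E\otimes P_y)=0$ for all $i>0$ and all $y$. This is Mukai's condition IT$_0$, and we allow $E=0$. We call $E$ \emph{negative} if $E^*$ is positive. For $E$ positive, the transform $\FM E$ is the vector bundle with fibers
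$$(\FM E)_y=H^0(J,E\otimes P_y).$$

\begin{proposition}\label{prop:FM}
Let $E$ and $E'$ be positive bundles.
\begin{enumerate}
\item[(i)] $\FM$ is an equivalence from positive bundles to negative bundles. Both $\FM$ and its inverse preserve short exact sequences and $\Ext$ groups.
\item[(ii)] For $u\in J$, the map $E_u^*\to\Hom(\FM E,P_u)$ which sends $\ell$ to $\zeta\mapsto\ell(\zeta(u))$ is bijective.
\item[(iii)] $E\otimes E'$ is positive. The fiber $\FM(E\otimes E')_v$ is spanned by the products $\zeta\zeta'$ with $\zeta\in(\FM E)_y$, $\zeta'\in(\FM E')_{y'}$ and $y+y'=v$.
\item[(iv)] Ample line bundles are positive. So are extensions of positive bundles, and quotients of a positive bundle by a positive subbundle.
\item[(v)] On cohomology, $\FM(e^{t\theta})=t^ge^{-\theta/t}$.
\item[(vi)] If $E\otimes\Theta^{-1}$ is positive, then $\FM E\otimes\Theta$ is positive.
\end{enumerate}
\end{proposition}

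\begin{proof}
By \cite[Thm.~2.2]{Mu81}, the derived transform is an equivalence whose square is $(-1)^*[-g]$. Together with base change and Serre duality this gives (i). It also gives (ii), since $P_u$ is the transform of the skyscraper sheaf at $u$. Statement (iii) is a special case of \cite[Prop.~2.9 and Thm.~2.5]{PP}. Statement (iv) follows from Kodaira vanishing and the long exact sequence.

For (v) we use the computation in a symplectic basis of \cite{AD,DK}. By Grothendieck--Riemann--Roch, $\FM$ acts by multiplication by $e^{c_1(\cP)}$ followed by integration over the first factor. We have $\theta=\sum_i\alpha_i\beta_i$ and $c_1(\cP)=\pm\sum_i(\alpha_i\beta_i'+\alpha_i'\beta_i)$, where primes refer to the second factor. The coefficient of $\prod_i\alpha_i\beta_i$ in $e^{t\theta+c_1(\cP)}$ is $\prod_i(t-\alpha_i'\beta_i')$, which is (v).

For (vi), we compute the cohomology of $(E\boxtimes E')\otimes\cP$ with each of the two projections, and get $H^i(\FM E\otimes E')=H^i(E\otimes\FM E')$. Take $E'=\Theta\otimes P_y$. By (v), $\FM E'$ is a line bundle of class $-\theta$, so the right side vanishes for $i>0$.
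\end{proof}

From (v) we obtain the following identity, in which both sides are polynomial in $\kappa$:
\begin{equation}\label{eq:flux}
\FM\big(e^{b\theta}\cdot\FM^{-1}(e^{-\kappa\theta})\big)=(1+b\kappa)^g\exp\Big(-\frac{\kappa}{1+b\kappa}\,\theta\Big).
\end{equation}

\begin{lemma}\label{lem:bilinear}
Let $E_1,E_2,E_3$ be positive. Let $T:(\FM E_1)_y\otimes(\FM E_2)_{y'}\to(\FM E_3)_{y+y'}$ be a holomorphic map of vector bundles over $J\times J$. Then there is a map $\tau:E_1\otimes E_2\to E_3$ of vector bundles over $J$ such that $T(\zeta_1\otimes\zeta_2)=\tau(\zeta_1\zeta_2)$.
\end{lemma}

\begin{proof}
Let $\iota:J\to J\times J$ be the diagonal. The source and the target of $T$ are the Fourier--Mukai transforms, on $J\times J$, of $E_1\boxtimes E_2$ and of $\iota_*E_3$. The transform is fully faithful, so $T$ is induced by an element $\tau$ of $\Hom(E_1\boxtimes E_2,\iota_*E_3)=\Hom(E_1\otimes E_2,E_3)$.
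\end{proof}

For $\nu=p/q$ in lowest terms, we say that a vector bundle $W$ on $J$ has \emph{type $\nu$} if
$$\dim\Hom(W,W)=1,\qquad\dim\Ext^1(W,W)=g,\qquad\ch(W)=q^ge^{-\nu\theta}.$$
The trivial line bundle has type $0$. If $W$ has type $\nu$, then $W^*$ has type $-\nu$, and the tensor product of $W$ with a line bundle of class $-n\theta$ has type $\nu+n$.

\begin{lemma}\label{lem:type}
A bundle of type $\nu$ is stable and projectively flat. If $E$ is positive and $\FM E$ has type $\kappa>0$, then $\FM(E\otimes\Theta^b)$ has type $\kappa/(1+b\kappa)$.
\end{lemma}

\begin{proof}
By \cite[Thm.~5.8]{Mu78}, a simple bundle $W$ with $\dim\Ext^1(W,W)=g$ is semi-homogeneous, and is the direct image of a line bundle under an isogeny. A metric with translation invariant curvature on this line bundle induces a metric on $W$ whose curvature is scalar and translation invariant. So $W$ is projectively flat and Hermite--Einstein. It is therefore polystable \cite{Ko}, and stable because it is simple.

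The second claim follows from Proposition \ref{prop:FM}(i) and \eqref{eq:flux}: if $\kappa=p/q$ is in lowest terms, then so is $p/(q+bp)$.
\end{proof}

\subsection{Line bundles on products of symmetric powers}\label{sec:sym}

For $\deg L>2g-2$, let $\cH(L)$ be the bundle on $J$ with fibers $H^0(C,L_y)$, and put $\cF(L,N)=\ext^N\cH(L)$. The antisymmetric local sections of $L^{\boxtimes N}$ form a line bundle $\cN_L$ on $S^NC$. Its pullback to $C^N$ is $L^{\boxtimes N}(-\Delta)$, where $\Delta$ is the sum of the diagonals, and $\cN_{L_y}=\cN_L\otimes a^*P_y$. The canonical bundle of $S^NC$ is $\cN_\omega$. We use the classical formulas \cite[Ch.~VII, VIII]{ACGH}
\begin{equation}\label{eq:classes}
\ch\cH(L)=h^0(L)-\theta,\qquad c_1(\cN_L)=\theta+(\deg L+1-g-N)\,\xi,
\end{equation}
where $\xi$ is the ample class of the divisors containing $z_0$. The second formula holds for every $L$. For $N\geq2g-1$, the map $a:S^NC\to J$ is a projective bundle.

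\begin{lemma}\label{lem:com}
Let $L_0,\dots,L_n$ have degrees larger than $2g-2$, and let $N_0\geq2g-1$. Put $Y=\prod_kS^{N_k}C$ and $\cN=\boxtimes_k\cN_{L_k}$. Let $a:Y\to J$ be the sum of the Abel--Jacobi maps. Then the fibers $Y_u$ of $a$ are smooth and connected, $R=a_*\cN$ is a positive vector bundle, and
$$R_u=H^0(Y_u,\cN),\qquad\FM R=\bigotimes_k\cF(L_k,N_k).$$
\end{lemma}

\begin{proof}
The map $a$ is a submersion, and $Y_u$ is a projective bundle over $\prod_{k\geq1}S^{N_k}C$. By \eqref{eq:classes}, $\cN\otimes a^*P_y\otimes\omega_Y^{-1}$ is ample. Also $\omega_{Y_u}=\omega_Y|_{Y_u}$. Kodaira vanishing on $Y_u$ shows that the higher direct images of $\cN$ vanish, and that $R$ is a vector bundle with the stated fibers. Hence $H^i(J,R\otimes P_y)=H^i(Y,\cN\otimes a^*P_y)$. This is zero for $i>0$ by Kodaira vanishing on $Y$. For $i=0$ it is $\bigotimes_k\cF(L_k,N_k)_y$ by the K\"unneth formula.
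\end{proof}

Thus $R_u$ is the space of wave-functions with center of mass $u$.

\subsection{Construction of the projection map}\label{sec:tau}

Until the end of Section \ref{sec:qh} we use the notation \eqref{eq:numbers} and assume
\begin{equation}\label{eq:range}
h>2g,\qquad0\leq m<h,\qquad m\geq2g\ \text{ if }n=0.
\end{equation}
Then $N_0\geq N_1\geq\dots\geq N_n$ and $N_0\geq2g$. Fix $L$ of degree $l$, put $L_k=L\otimes\omega^{-k}$, and let $Y$, $\cN$, $R$ be as in Lemma \ref{lem:com}. The states $\Phi_{n,\chi}$ for the line bundle $L_y$ are parametrized by the fiber at $y$ of
\begin{equation}\label{eq:Z}
\FM R=\delta\otimes\cF(L_n,m),\qquad\text{where }\delta=\bigotimes_{k<n}\det\cH(L_k),\quad c_1(\delta)=-n\theta.
\end{equation}

Next fix $M_0$ of degree $N+g-1$ and put $M=M_0^b$. By \eqref{eq:classes}, $\cN_{M_0}=a^*\Theta$ on $S^NC$ for some line bundle $\Theta$ of class $\theta$. So the possible factors $\Phi$ in \eqref{eq:cf}, for the line bundle $M_{y'}$, are
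\begin{equation}\label{eq:jastrow}
\Phi(z)=\phi(a(z))\,\mathcal J(z),\qquad\phi\in H^0(J,\Theta^b\otimes P_{y'})=\FM(\Theta^b)_{y'}.
\end{equation}
Here the Jastrow factor $\mathcal J$ is a fixed section of $M^{\boxtimes N}\otimes a^*\Theta^{-b}$ with divisor $b\Delta$.

Finally put $A=L\otimes M$ and $R_A=a_*\cN_A$, with $a:S^NC\to J$. By Lemma \ref{lem:com}, $R_A$ is positive and $\FM R_A=\cF(A,N)=\cF$. Formula \eqref{eq:cf} now defines linear maps
$$T:(\FM R)_y\otimes\FM(\Theta^b)_{y'}\longrightarrow(\FM R_A)_{y+y'}.$$
Suppose that $\zeta\in(\FM R)_y$ is a product of wedge products of sections $s_1,\dots,s_N$, of which $N_k$ belong to level $k$. Applying Proposition \ref{prop:bracket} to each particle gives
\begin{equation}\label{eq:det}
T(\zeta\otimes\phi)=\det\big(\D_{s_i}(z_\mu)\big)_{1\leq i,\mu\leq N}\;\Phi,
\end{equation}
where $\D_{s}(z_\mu)$ acts on the variable $z_\mu$.

\begin{proposition}\label{prop:tau}
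There is a holomorphic map of vector bundles $\tau:R\otimes\Theta^b\to R_A$ such that $T(\zeta\otimes\phi)=\tau(\zeta\phi)$ for all $y,y',\zeta,\phi$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bilinear} it suffices to show that $T$ is holomorphic in $(y,y')$. For $k\leq n$, let $\mathcal D_k$ be the space of global holomorphic differential operators $M_{y'}\to A_{y+y'}$ of order at most $k$, and let $\mathcal D_{-1}=0$. The sheaf of such operators is filtered by the order, with quotients $(L_j)_y$ for $j\leq k$, and these have no $H^1$. So the spaces $\mathcal D_k$ form holomorphic bundles over $J\times J$, and the symbol identifies $\mathcal D_k/\mathcal D_{k-1}$ with $\cH(L_k)_y$. We get a holomorphic map
$$(\FM R)_y=\det\mathcal D_{n-1}\otimes\ext^m(\mathcal D_n/\mathcal D_{n-1})\longrightarrow\ext^N\mathcal D_n.$$
By Proposition \ref{prop:bracket} it sends $\zeta$ to $\D_{s_1}\wedge\dots\wedge\D_{s_N}$, up to a non-zero constant independent of $(y,y')$. The action of $\ext^N\mathcal D_n$ on $\Phi$ is holomorphic, so \eqref{eq:det} proves the claim.
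\end{proof}

\section{Linear independence of the projected states}\label{sec:indep}

We show that $\tau$ is injective on each fiber. Call a point $\mathbf X=(X_0,\dots,X_n)$ of $Y$ \emph{nested} if the divisor $X_0$ is reduced and $X_0\geq X_1\geq\dots\geq X_n$. We first recover the values of a state at nested points from its projection. We then show that these values determine the state.

\subsection{Expansion around a configuration of clusters}

\begin{lemma}\label{lem:cluster}
Let $u\in J$, and trivialize the line $\Theta^b_u$. If $\psi\in R_u=H^0(Y_u,\cN)$ lies in the kernel of $\tau_u$, then $\psi(\mathbf X)=0$ for every nested point $\mathbf X\in Y_u$.
\end{lemma}

\begin{proof}
For $x\in X_0$, define $r_x\geq1$ by the condition that $x\in X_k$ if and only if $k<r_x$. Then
\begin{equation}\label{eq:ktot}
\sum_xr_x=N,\qquad\sum_x\binom{r_x}2=\sum_kkN_k=:\ktot.
\end{equation}
Let $\mathbf x\in C^N$ be a configuration with a cluster of $r_x$ particles at each point $x$. It satisfies $a(\mathbf x)=u$. At each $x$, choose a coordinate centered at $x$ and local frames of the line bundles. Let $V_x(z)$ be the Vandermonde polynomial in the coordinates of the particles of the cluster at $x$.

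\emph{Step 1: the leading term.} Take $\zeta$ and $\phi$ as in \eqref{eq:det}. By \eqref{eq:jastrow}, the Taylor series of $\Phi$ at $\mathbf x$ has no terms of degree less than $b\ktot$. Its term of degree $b\ktot$ is a fixed non-zero multiple of $\phi(u)\prod_xV_x(z)^b$.

Expand $\D_{s_i}=\sum_{j,k}f_i(x,j,k)\,z^j\partial^k$ near $x$, and let $x_\mu$ be the position of the cluster containing particle $\mu$. By multilinearity in the columns,
$$\det\big(\D_{s_i}(z_\mu)\big)=\sum_{(j_\mu),(k_\mu)}\det\big(f_i(x_\mu,j_\mu,k_\mu)\big)_{i,\mu}\ \prod_\mu z_\mu^{j_\mu}\partial_\mu^{k_\mu}.$$
The levels of the $s_i$ add up to $\ktot$, so a non-zero term has $\sum_\mu k_\mu\leq\ktot$. It therefore lowers the degree by at most $\ktot$. Equality requires that all $j_\mu$ vanish and that $\sum_\mu k_\mu=\ktot$.

In that case the $k_\mu$ are distinct within each cluster, since otherwise two columns coincide. By \eqref{eq:ktot}, they must be a permutation of $0,\dots,r_x-1$ in the cluster at $x$. The columns with $k_\mu=k$ are then indexed by the points of $X_k$. The matrix is block triangular, and by Proposition \ref{prop:bracket} its $k$-th diagonal block is a fixed non-zero multiple of $(s_i(x))$, with $s_i$ in level $k$ and $x\in X_k$. The product of the determinants of the matrices $(s_i(x))$ is $\zeta(\mathbf X)$. Summing over the permutations in each cluster, we find
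\begin{equation}\label{eq:leading}
T(\zeta\otimes\phi)=c\,\zeta(\mathbf X)\,\phi(u)\,Q(z)+O\big(|z|^{(b-1)\ktot+1}\big),\qquad Q(z)=\prod_xV_x(\partial)\,V_x(z)^b,
\end{equation}
where $Q$ is homogeneous of degree $(b-1)\ktot$. By linearity this holds for all $\zeta$. The constant $c\neq0$ does not depend on $y,y',\zeta,\phi$. A change of the local frames of $a^*P_y$ and $a^*P_{y'}$ multiplies the leading terms of both sides by the same factor. We can thus read their equality in the fiber $(P_y\otimes P_{y'})_u=(P_{y+y'})_u$.

\emph{Step 2: $Q$ is not zero.} For a real homogeneous polynomial $f=\sum_\beta f_\beta z^\beta\neq0$ we have $f(\partial)f=\sum_\beta\beta!\,f_\beta^2>0$. Taking $f=V_x^b$ shows that $V_x(\partial)V_x^b\neq0$. Moreover $Q$ is invariant under a translation of any one cluster. So $Q$ does not vanish identically on the subspace $U$ where the coordinates in each cluster add up to zero.

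\emph{Step 3: fixing the center of mass.} A non-zero holomorphic one-form cannot vanish at the $N_0\geq2g$ points of $X_0$. Hence $a:C^N\to J$ is a submersion at $\mathbf x$. The kernel of its differential contains $U$. So there is a holomorphic arc $\gamma(t)$ in $a^{-1}(u)\subset C^N$ with $\gamma(0)=\mathbf x$ and $Q(\gamma'(0))\neq0$.

An element of $(R_A)_u$ is a section of $\cN_A$ on the fiber of $S^NC$ over $u$. Its pullback along $\gamma$ gives a section of $\gamma^*A^{\boxtimes N}$. Let $\ell\in(R_A)_u^*$ be the coefficient of $t^{(b-1)\ktot}$ in this section. By Proposition \ref{prop:tau} and \eqref{eq:leading},
$$\ell\big(\tau_u(\zeta(u)\phi(u))\big)=c\,Q(\gamma'(0))\,\zeta(\mathbf X)\,\phi(u)$$
for all $y,y',\zeta,\phi$. By Proposition \ref{prop:FM}(ii), we can choose $\phi$ with $\phi(u)\neq0$, and a linear form on $R_u$ is determined by its values on the vectors $\zeta(u)$. Thus $\ell\circ\tau_u$ is a non-zero multiple of the evaluation at $\mathbf X$, and the lemma follows.
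\end{proof}

\subsection{Nested points determine the state}

\begin{lemma}\label{lem:nested}
A section $\psi\in H^0(Y_u,\cN)$ which vanishes at all nested points of $Y_u$ is zero.
\end{lemma}

\begin{proof}
A complete linear system of degree at least $2g$ has no base points. Its general member is therefore reduced and avoids any given finite set. For $n=0$ this shows that the nested points are dense in $Y_u$, and we are done.

Let $n\geq1$. Fix reduced divisors $X_0'\geq\dots\geq X_{n-1}'=0$ with $\deg X'_k=N_k-N_{n-1}$. Consider the points of $Y$ given by
\begin{equation}\label{eq:points}
X_k=X_k'+B+X\quad(k<n),\qquad X_n=X,
\end{equation}
where $X$ and $B$ are effective, $\deg X=m$ and $\deg B=N_{n-1}-m=h-m+2g-2$. Such a point is nested if $X'_0+B+X$ is reduced. It lies in $Y_u$ if and only if
$$n\,a(B)=u-(n+1)\,a(X)-\sum_ka(X_k').$$
For fixed $X$, the solutions $a(B)$ of this equation form a coset of the $n$-torsion subgroup $J[n]$. We call $X$ \emph{good} if each element of the coset equals $a(B)$ for some $B$ such that $X_0'+B+X$ is reduced.

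The good divisors are dense in $S^mC$. Indeed, if $m\leq h-2$ then $\deg B\geq2g$, so $X$ is good as soon as $X_0'+X$ is reduced. If $m=h-1$, then $\deg B=2g-1\geq g$ and $m\geq2g$. The classes $a(B)$ with $X_0'+B$ reduced contain a dense Zariski open subset of $J$. For a general value of $a(X)$, the whole coset lies in this subset. Choose one $B$ for each element of the coset. A general $X$ with this value of $a(X)$ is reduced and avoids $X'_0$ and all the chosen $B$, so it is good.

Fix a good $X$. The slice $\{X_n=X\}$ of $Y_u$ is the fiber over $u'=u-a(X)$ of $\prod_{k<n}S^{N_k}C\to J$. By Lemma \ref{lem:com} and Proposition \ref{prop:FM}(ii), the space of sections of $\cN$ on this slice is dual to
$$\Hom(\delta,P_{u'})=H^0(J,\delta^{-1}\otimes P_{u'}).$$
Under this duality, the evaluation at a nested point \eqref{eq:points} becomes the product of the $n$ Slater determinants of the filled levels, seen as a section in the variable $y$. The bundle $L_k(-X_k)$ has degree $g-1$. So this product is not zero, and its divisor is the following sum of $n$ translates of the theta divisor:
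$$\sum_{k<n}\big\{y\in J:\ H^0\big(C,(L_k)_y(-X_k)\big)\neq0\big\}.$$
Adding $\epsilon\in J[n]$ to $a(B)$ translates this divisor by $-\epsilon$.

The line bundle $\delta^{-1}\otimes P_{u'}$ has class $n\theta$, so the group of translations preserving it is $J[n]$. We conclude that the span of our evaluations is a non-zero subspace of $H^0(J,\delta^{-1}\otimes P_{u'})$ which is invariant under the theta group. The sections of an ample line bundle form an irreducible representation of its theta group \cite[\S6.4]{BL}, so the span is the whole space. Hence $\psi$ vanishes on the slice.

The projection $Y_u\to S^mC$ is a submersion, so the slices over good $X$ are dense in $Y_u$, and $\psi=0$.
\end{proof}

The two lemmas together give the main step of the paper.

\begin{proposition}\label{prop:injective}
The map $\tau:R\otimes\Theta^b\to R_A$ is injective on every fiber.
\end{proposition}

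\subsection{Computation of the Chern character}

\thmband*

\begin{proof}
By Propositions \ref{prop:tau} and \ref{prop:FM}(iii), the band for the line bundle $A_v$ is the image of $\FM(R\otimes\Theta^b)_v$ under $\tau$. By Proposition \ref{prop:injective}, $\tau$ is injective on this space for every $v$. So $\cB$ is a subbundle of $\cF$, and
$$\cB\simeq\FM(R\otimes\Theta^b),\qquad\cB_{A_v}\simeq H^0\big(Y,\cN\otimes a^*(\Theta^b\otimes P_v)\big).$$
The pullback to $C^N$ of the last line bundle is $\boxtimes_k(A_v\otimes\omega^{-k})^{\boxtimes N_k}$, twisted by $-(b+1)$ times the diagonals within a layer and by $-b$ times the diagonals between two layers. Its sections on $Y$ are by definition the multilayer states of the statement.

By \eqref{eq:classes}, the Chern roots $x_i$ of $\cH(L_n)$ have sum $-\theta$, and their higher power sums vanish. With \eqref{eq:Z} this gives
$$\ch(\FM R)=[t^m]\;e^{-n\theta}\prod_{i=1}^h(1+te^{x_i})=[t^m]\;(1+t)^he^{-\kappa\theta},\qquad\kappa=n+\frac t{1+t}.$$
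We apply \eqref{eq:flux} and use $1+b\kappa=(q_n+q_{n+1}t)/(1+t)$ to obtain $\ch(\cB)$. Its term of degree zero is the rank.
\end{proof}

\thmjain*

\begin{proof}
Take $m=0$ and $l=N/n+n(g-1)$. Then \eqref{eq:numbers} gives the stated $N$ and $d$, and the bound on $N$ means $h>2g$. So Theorem \ref{thm:band} applies. Here $\FM R=\delta$ has type $n$. By Lemma \ref{lem:type}, $\cB\simeq\FM(R\otimes\Theta^b)$ has type $n/(bn+1)$, and it is stable and projectively flat.
\end{proof}

\section{Jain states with localized quasiholes}\label{sec:qh}

Fix $A$ and put $r=h-m$. For $w\in S^rC$, let $\mathcal V_w\subset\cB_A$ be the span of the states \eqref{eq:cf} in which all orbitals of level $n$ vanish on the divisor $w$, that is, $\chi\in\ext^mH^0((L_n)_y(-w))$. These are the Jain states with $n+1$ levels and $r$ quasiholes at $w$.

\begin{proposition}
Suppose $m,r\geq2g$ and let $q=b(n+1)+1$. The spaces $\mathcal V_w$ form a vector bundle $\mathcal V$ over $S^rC$, and
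$$\ch(\mathcal V)=q^g\exp\Big(-\Big(1-\frac bq\Big)\theta-m\,\xi\Big).$$
\end{proposition}

\begin{proof}
Let $\cN_w\subset\cN$ be obtained by replacing $L_n$ with $L_n(-w)$. By Lemma \ref{lem:com} and Propositions \ref{prop:FM}(iii) and \ref{prop:injective}, $\tau$ identifies $H^0(Y,\cN_w\otimes a^*\Theta^b)$ with $\mathcal V_w$. These are the multilayer states with matrix $K$ which vanish when a particle of layer $n$ meets $w$.

For such states, with $K-I\geq0$ and all layers completely filled, \cite[Thm.~3]{DK} gives a vector bundle over $S^rC$ with Chern character $\det(K)^g\exp(-(K^{-1})_{nn}\theta-m\xi)$. It is stated there for layers of equal degree. The degrees $d_k$ enter its proof only through the first Chern class, by the conditions $d_k=\sum_jK_{kj}N_j+r\delta_{kn}+K_{kk}(g-1)$, and by \eqref{eq:numbers} these hold for $d_k=d-2k(g-1)$. Finally $\det K=q$ and $(K^{-1})_{nn}=1-b/q$.
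\end{proof}

With the interpretation of the $\theta$ term proposed in \cite{DK}, this corresponds to the exchange phase $\pi(1-b/q)$. At filling $2/5$ it is the expected value $3\pi/5$.

\section{The hierarchy case}\label{sec:hier}

Particle-hole conjugation turns subbundles into quotients. To iterate it with flux attachment, we use a condition which is symmetric under duality.

\begin{definition}
A flag $F\subset G\subset\cF(A,N)$ of holomorphic subbundles is \emph{regular of type $\nu$} if $G/F$ has type $\nu$ and if, for each of the three bundles $E=F$, $G/F$ and $\cF(A,N)/G$, both $E^*$ and $E\otimes\Theta$ are positive.
\end{definition}

\subsection{Particle-hole conjugation}

Let $\deg A>2g-2$ and $N^c=h^0(A)-N$. The wedge product gives an isomorphism
\begin{equation}\label{eq:ph}
\cF(A,N^c)\simeq\cF(A,N)^*\otimes\det\cH(A),\qquad c_1(\det\cH(A))=-\theta.
\end{equation}

\begin{proposition}\label{prop:ph}
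If $F\subset G$ is regular of type $\nu$ in $\cF(A,N)$, then $*(G^\perp)\subset*(F^\perp)$ is regular of type $1-\nu$ in $\cF(A,N^c)$.
\end{proposition}

\begin{proof}
By definition of $*$, the spaces $*(G^\perp)$ and $*(F^\perp)$ are the annihilators of $G$ and $F$ for the wedge product. So they form holomorphic subbundles. By \eqref{eq:ph}, the three quotients of the new flag are the bundles $E^*\otimes\det\cH(A)$, where $E$ runs over those of the old flag in reverse order. This operation exchanges the two positivity conditions and sends type $\nu$ to type $1-\nu$.
\end{proof}

\subsection{Flux attachment}

We return to the notation of Section \ref{sec:tau} and assume \eqref{eq:range}.

\begin{proposition}\label{prop:attach}
Let $F'\subset G'\subset\cF(L_n,m)$ be regular of type $\nu'\in(0,1)$. Alternatively, let $m=0$, $n\geq1$, $F'=0$, $G'=\cO$ and $\nu'=0$. Let $F$ (resp. $G$) be the span of the states \eqref{eq:cf} with $\chi$ in $F'$ (resp. $G'$). Then $F\subset G\subset\cF(A,N)$ is regular of type $\nu$, where $1/\nu=b+1/(n+\nu')$.
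\end{proposition}

\begin{proof}
The three quotients of the flag $\delta\otimes F'\subset\delta\otimes G'\subset\FM R$ are negative, because $\delta^{-1}$ is ample for $n\geq1$ and trivial for $n=0$. By Proposition \ref{prop:FM}(i) and (iv), this flag is the transform of a flag of positive subbundles $R_F\subset R_G\subset R$ with $R_G/R_F$ positive. By Proposition \ref{prop:injective},
$$\tau(R_F\otimes\Theta^b)\subset\tau(R_G\otimes\Theta^b)\subset R_A$$
is a flag of subbundles. Its first two quotients are positive by Proposition \ref{prop:FM}(iii), and the last one is positive by (iv). Its transform is therefore a flag of subbundles of $\cF(A,N)$ with three negative quotients. By Propositions \ref{prop:tau} and \ref{prop:FM}(iii), this is the flag $F\subset G$. In particular
$$F\simeq\FM(R_F\otimes\Theta^b),\qquad G/F\simeq\FM\big((R_G/R_F)\otimes\Theta^b\big).$$
Since $\FM(R_G/R_F)=\delta\otimes G'/F'$ has type $n+\nu'$, Lemma \ref{lem:type} shows that $G/F$ has type $\nu$.

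It remains to check positivity after twisting by $\Theta$. As $b\geq2$, Proposition \ref{prop:FM}(vi) shows that $F\otimes\Theta$ and $(G/F)\otimes\Theta$ are positive. Hence so is $G\otimes\Theta$. We have $N^c=l+(b-1)(N+g-1)>2g$, so $\cF(A,N^c)$ is negative by Lemma \ref{lem:com}. By \eqref{eq:ph}, $\cF(A,N)\otimes\Theta$ is then positive. Its quotient by $G\otimes\Theta$ is positive by Proposition \ref{prop:FM}(iv).
\end{proof}

\subsection{The induction}

\thmhier*

\begin{proof}
By Lemma \ref{lem:type}, it suffices to prove that $F_\nu\subset G_\nu$ is regular of type $\nu$. We follow the recursion of Section \ref{sec:introhier}.

Let $\nu>1/2$. Then
$$N^c=d+1-g-N=(1-\nu)d-\sigma_{1-\nu}(g-1),$$
and $N^c$ tends to infinity with $N$. The induction hypothesis applies to $(N^c,d)$, and Proposition \ref{prop:ph} gives the result.

Let $\nu<1/2$, with $b,n,\nu'$ as in the recursion. Define the integers
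$$l=d-b(N+g-1),\qquad m=N-nl+n^2(g-1),\qquad d'=l-2n(g-1).$$
Then \eqref{eq:numbers} holds, with $\deg L_n=d'$ and $h=d'+1-g$. By the definition of $\sigma_\nu$, the relation between $N$ and $d$ becomes
$$N=(n+\nu')\,l-(n^2+2n\nu'+\sigma_{\nu'})(g-1),\qquad\text{that is,}\qquad m=\nu'd'-\sigma_{\nu'}(g-1).$$
As $N$ tends to infinity, so do $d'$ and $h-m$, because $\nu'<1$. If $\nu'=0$, then $m=0$ and $n\geq1$. If $\nu'>0$, then $m$ tends to infinity, and the induction hypothesis applies to $(m,d')$. In both cases \eqref{eq:range} holds once $N$ exceeds a bound depending only on $\nu$ and $g$. Proposition \ref{prop:attach} then completes the proof.
\end{proof}

\end{document}
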